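\documentclass[10pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{result}{Result}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gen}{\mathfrak{g}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\title{On curves that are not covered by any Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
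\maketitle

\begin{abstract}
Every curve covered over $\F_{q^2}$ by the Hermitian curve of degree $q+1$ is $\F_{q^2}$-maximal. We show that the converse fails even if the Hermitian curve may have any degree and the cover may be defined over any field. In every characteristic there are maximal curves covered by no nonsingular plane curve at all. They include the Giulietti-Korchm\'aros curve and its two generalisations, for every parameter $s\ge3$. The Dickson-Guralnick-Zieve curve with $q\ge5$ is not covered by a nonsingular plane curve either. We also show that the converse fails over $\F_{p^2}$ for infinitely many primes $p$. The curve $(11+2\sqrt{-1})\,y^{12}=x^{11}+11x^6-x$ of genus $55$ is $\F_{p^2}$-maximal for infinitely many $p$, while for $p>11$ it is covered by no Hermitian curve and no Fermat curve.
\end{abstract}

\section{Introduction}
The Hermitian curve $\cH_q$, where $q$ is a power of a prime $p$, is the Fermat curve
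$$X_0^{q+1}+X_1^{q+1}+X_2^{q+1}=0.$$
It is non-classical, it has a very large automorphism group, and it is $\F_{q^2}$-maximal, that is, it has $q^2+1+2\gen q$ points over $\F_{q^2}$, where $\gen$ is its genus. By a remark of Serre, every curve covered by $\cH_q$ over $\F_{q^2}$ is maximal too; see \cite{lachaud}. A basic question about curves with many points is how far the extremal examples are explained by Hermitian and Fermat curves. It also arises for the Dickson-Guralnick-Zieve (DGZ) curve. Giulietti, Korchm\'aros and Timpanella \cite{GKT} proved that this curve is non-classical, is optimal over $\F_{q^3}$ for its degree and genus, and has a Fermat curve among its quotients.

Garcia and Stichtenoth \cite{GS} found a maximal curve that is not a Galois quotient of $\cH_q$. Giulietti and Korchm\'aros \cite{GK} then found, for $q=s^3>8$, a maximal curve that is not covered by $\cH_q$ at all. Some of its quotients have the same property \cite{GQZ,TTT}. The GK curve was generalised in \cite{GGS} and \cite{BM}, and Duursma and Mak \cite{DM} excluded Galois covers for the first of these families when $s\ge3$. Recently, Ma and Wang \cite{MW} investigated which maximal curves are covered by no other maximal curve over the same field. The argument of \cite{GK} compares two bounds on the degree of a cover, one from the genera and one from the numbers of rational points. It leaves two questions.

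The first is whether every maximal curve is covered by \emph{some} Hermitian curve, or at least by some Fermat curve, over an extension field. Jacobians give no obstruction here, since every supersingular abelian variety is an isogeny factor of the Jacobian of $\cH_q$ for large $q$. The second is whether every $\F_{p^2}$-maximal curve is covered by $\cH_p$. Bartoli, Montanucci and Torres \cite{BMT} studied this problem and excluded Galois covers for a curve of genus $7$ over $\F_{71^2}$. The prime $11$ is the subject of the recent paper \cite{BMN}, on a maximal curve of genus $17$, and we claim no priority for a counterexample at a single prime. We know of no earlier answer to the first question, and of no answer to the second for infinitely many primes. In this paper both are answered in the negative. The covers that we exclude need not be Galois or separable.

In Section \ref{secplane} we prove that a sufficiently ramified cover of a nonsingular plane curve of positive genus is not covered by any nonsingular plane curve. This applies to the GK curve and to both of its generalisations for $s\ge3$. Hence \emph{in every characteristic there are infinitely many maximal curves that are covered by no Hermitian curve and no Fermat curve}; see Theorem \ref{thGK}. It also applies to the DGZ curve for $q\geq5$.

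Those maximal curves give nothing over $\F_{p^2}$, and there we need a finer obstruction. A non-classical curve satisfies the differential equation $y''=0$, and a Fermat curve satisfies a similar equation with three lines of poles. In Section \ref{secode} we show that a plane curve of degree at least $12$ covered by such a curve inherits a second order equation, with a bound on the poles that does not depend on the degree of the covering curve. In Section \ref{seccyclic} we turn this into a linear algebra test for the curves $z^m=F(x_0,x_1)$.

In Section \ref{secico} we apply the test to the curve
$$\cI:\quad (11+2i)\,y^{12}=x^{11}+11x^6-x,\qquad i^2=-1,$$
whose right hand side is Klein's icosahedral form. For $p=11$ this is the Hermitian curve. We prove that \emph{for $p>11$ it is covered by no Hermitian curve and no Fermat curve, although it is $\F_{p^2}$-maximal for infinitely many $p$}, for instance $p=131$; see Theorem \ref{thmain}.

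Our starting tool is the classical fact that linear series of low degree on a nonsingular plane curve are cut out by plane curves of low degree; see \cite{hartshorne,CK}. Related arguments were used in \cite{DK,SmV} to study points of low degree, and in particular to exclude maps of low degree to elliptic curves. The use of Wronskians follows St\"ohr and Voloch \cite{SV}. The representation theory in Section \ref{secico} is an analogue for the Cartier operator of Streit's criterion for complex multiplication \cite{streit}, which was applied to superelliptic curves in \cite{OS}.

\section{Background on curves with many points}
Throughout, $\K$ is an algebraically closed field of characteristic $p>0$. Curves are projective, nonsingular and irreducible, and a singular equation stands for its nonsingular model. We say that $\cC$ is \emph{covered} by $\cX$ if there is a nonconstant morphism $\cX\to\cC$ over $\K$. A curve over $\F_{q^2}$ is maximal if and only if the $q^2$-Frobenius endomorphism of its Jacobian is $-q$; see \cite[Chapter 10]{HKT}.

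The GK curve and its generalisations \cite{GK,GGS,BM}:
\begin{result}\label{resGK}
Let $s$ be a power of $p$, let $r\ge3$ be odd, and put $e=(s^r+1)/(s+1)$. The curves
$$\mathcal{G}_{s,r}:\ y^{s+1}=x^s+x,\ \ z^e=y^{s^2}-y;\qquad
\mathcal{B}_{s,r}:\ y^{s+1}=x^{s+1}-1,\ \ z^e=y\,\frac{x^{s^2}-x}{x^{s+1}-1}$$
are $\F_{s^{2r}}$-maximal of genus $\frac12(s-1)(s^{r+1}+s^r-s^2)$. Both are covers of $\cH_s$ of degree $e$. For $r=3$ they are isomorphic to the GK curve.
\end{result}

The DGZ curve \cite{GKT}:
\begin{result}\label{resDGZ}
For $q\geq 3$, the DGZ curve has genus $\frac12q(q-1)(q^3-2q-2)+1$. Its quotient by a Sylow $p$-subgroup of $PGL(3,q)$, which has order $q^3$, is the Fermat curve of degree $q-1$.
\end{result}

Nygaard's theorem \cite[Theorem 4.1]{nygaard}:
\begin{result}\label{resnyg}
If the Cartier operator vanishes on the regular differentials of a curve, then its Jacobian is isomorphic over $\K$ to a product of supersingular elliptic curves.
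\end{result}

The Torelli theorem for automorphisms; see Serre's appendix to \cite{lauter}:
\begin{result}\label{restor}
The automorphism group of the polarised Jacobian of a non-hyperelliptic curve $\cC$ of genus at least $3$ is $\{\pm1\}\times\mathrm{Aut}(\cC)$.
\end{result}

Elkies' theorem \cite{elkies}:
\begin{result}\label{reselk}
An elliptic curve over $\mathbb{Q}$ has infinitely many primes of supersingular reduction.
\end{result}

The invariants of the icosahedron \cite{klein}:
\begin{result}\label{resklein}
The form $x_0x_1(x_1^{10}+11x_0^5x_1^5-x_0^{10})$ is invariant under the binary icosahedral group $\Gamma\le SL(2,\mathbb{Z}[\zeta_5,1/5])$ of order $120$. The traces of $\Gamma$ lie in $\mathbb{Q}(\sqrt5)$, and $\Gamma$ has no invariant form of positive degree less than $12$. The group $\Gamma/\{\pm1\}\cong A_5$ contains $x\mapsto-1/x$, and its short orbits on $\PP^1$ have sizes $12$, $20$ and $30$.
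\end{result}
For $p>5$ the order of $\Gamma$ is prime to $p$. Hence Result \ref{resklein} and the character theory of $\Gamma$ remain valid after reduction modulo $p$.

\section{Background on nonsingular plane curves}
The Fermat curve $\cF_n$, with $p\nmid n$, has equation $X_0^n+X_1^n+X_2^n=0$. Thus $\cH_q=\cF_{q+1}$. For odd $p$, a plane curve with affine coordinates $u,v$ is \emph{non-classical} if $\dot u\ddot v-\dot v\ddot u=0$ on it, where dots denote derivatives with respect to a separating variable. The coefficient of a point $P$ in a divisor $D$ is written $D_P$.

Let $\cX$ be a nonsingular plane curve of degree $n$. A nonconstant morphism $\cX\to\cC$ is a power of the Frobenius morphism $\cX\to\cX'$ followed by a separable morphism. An equation of $\cX'$ is obtained by raising the coefficients of $\cX$ to a power of $p$. So $\cX'$ is again a nonsingular plane curve, and it is Fermat or non-classical if $\cX$ is. \emph{It is therefore enough to exclude separable covers.} For a separable cover of degree $d$, the Hurwitz formula gives
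\begin{equation}\label{eqhur}
n(n-3)\ge d\,(2\gen(\cC)-2).
\end{equation}

The next lemma is a version of the results in \cite{hartshorne,CK}. We include a proof valid in every characteristic.

\begin{lem}\label{lemext}
Let $\cX$ be a nonsingular plane curve of degree $n\ge4$, let $h:\cX\to\PP^2$ be a nonconstant morphism, and put $N=\deg h^*\cO(1)$. Assume that
$$N\le\frac{t-1}{t^2}\,n(n-3)$$
for a real number $t\ge2$. Then $h$ is the restriction of a rational map $\psi=(\Phi_0:\Phi_1:\Phi_2)$ of the plane, given by forms of a degree $k$ with the following property. If $B$ is the base divisor of these forms on $\cX$ and $b=\deg B=kn-N$, then
$$0<k<n/t,\qquad b\le k^2,\qquad k(n-k)\le N.$$
\end{lem}
\begin{proof}
Put $A=h^*\cO(1)$ and choose two sections $s_0,s_1$ of $A$ without common zeros. They give an exact sequence
$$0\to A^{-1}\to\cO_\cX^2\to A\to0.$$
Let $j=\lfloor n/2\rfloor-1$ and $j'=n-3-j$, so that $0\le j'\le j$. Suppose that $h^0(A^{-1}(j))=0$. Then $h^0(A^{-1}(j'))=0$, and the sequence gives $h^0(A(j'))\ge(j'+1)(j'+2)$. By Serre duality $h^1(A(j'))=0$. The Riemann-Roch theorem now gives
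$$N\ge(j'+1)(j'+2)-j'n+\tfrac12n(n-3)=\lfloor n^2/4\rfloor.$$
This is impossible, as $N\le n(n-3)/4$.

Let $k$ be the least integer for which $A^{-1}(k)$ has a nonzero section $\sigma$, and let $B$ be the divisor of $\sigma$. Then $0<k<n/2$. Every section of $\cO_\cX(k)$ is the restriction of a form of degree $k$. Multiplying the three sections that define $h$ by $\sigma$, we obtain $\Phi_0,\Phi_1,\Phi_2$.

In the same way $\sigma s_0,\sigma s_1$ are restrictions of forms $\Psi_0,\Psi_1$. A nonconstant common factor of these forms would cut out a part of $B$, contradicting the minimality of $k$. So B\'ezout's theorem gives $b\le k^2$, that is, $k(n-k)\le N$. Finally $N<\frac nt(n-\frac nt)$, and $k(n-k)$ increases for $k\le n/2$. Hence $k<n/t$.
\end{proof}

\section{Curves covered by no nonsingular plane curve}\label{secplane}

\begin{theorem}\label{thfirst}
Let $\cC$ be a curve of genus $\gen$ with a morphism of degree $e\geq1$ to a nonsingular plane curve $\cY$ of degree $a\ge3$. If
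\begin{equation}\label{eqfirst}
\frac{2\gen-2}{ea}\ge\frac{(a-1)^2}{a-2},
\end{equation}
then $\cC$ is not covered by any nonsingular plane curve.
\end{theorem}
\begin{proof}
Suppose that $\cX\to\cC$ is separable of degree $d$, where $\cX$ is a nonsingular plane curve of degree $n$ and equation $\Xi=0$. Let $h:\cX\to\cY\subset\PP^2$ be the composite map. By \eqref{eqhur} and \eqref{eqfirst},
\begin{equation}\label{eqN}
N=dea\le\frac{a-2}{(a-1)^2}\,n(n-3).
\end{equation}
So Lemma \ref{lemext} applies with $t=a-1$.

Let $G=0$ be the equation of $\cY$. The form $G(\Phi)=G(\Phi_0,\Phi_1,\Phi_2)$ is not zero. Otherwise $\psi$ would map a general line onto $\cY$, which has positive genus. Since $G(\Phi)$ vanishes on $\cX$, we have $G(\Phi)=\Xi R$ with $\deg R=ak-n<n$. In particular, $R$ does not vanish identically on $\cX$.

Differentiating, and writing $G_l$ for the partial derivatives of $G$, we get
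$$R\,\frac{\partial\Xi}{\partial X_j}=\sum_{l=0}^2G_l(\Phi)\frac{\partial\Phi_l}{\partial X_j}\quad\text{on }\cX,\qquad j=0,1,2.$$
Each $G_l(\Phi)$ vanishes on $(a-1)B$, and the partial derivatives of $\Xi$ have no common zero on $\cX$. Thus $R$ vanishes on $(a-1)B$, whence $(ak-n)n\ge(a-1)(kn-N)$. As $k<n/(a-1)$, this gives
$$(a-1)N\ge n(n-k)>\frac{a-2}{a-1}\,n^2,$$
contradicting \eqref{eqN}.
\end{proof}

\begin{remark}
Condition \eqref{eqfirst} reads $(2\gen-2)/e\ge a^2+a/(a-2)$. It is close to best possible, since for the natural covers $\cF_{al}\to\cF_a$ the ratio $(2\gen-2)/e$ tends to $a^2$ as $l$ grows.
\end{remark}

\begin{theorem}\label{thGK}
Let $s\ge3$ be a prime power and let $r\ge3$ be odd. The maximal curves $\mathcal{G}_{s,r}$ and $\mathcal{B}_{s,r}$, and in particular the GK curve, are not covered by any nonsingular plane curve. Hence they are covered by no Hermitian curve and no Fermat curve, over any field.
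\end{theorem}
\begin{proof}
Take $\cY=\cH_s$, so that $a=s+1$ and $ea=s^r+1$. By Result \ref{resGK},
$$2\gen-2=(s^2-1)(s^r+1)-(s^3+1)\ge(s^2-2)\,ea.$$
For $s\ge3$ we have $s^2-2\ge s^2/(s-1)$, and Theorem \ref{thfirst} applies.
\end{proof}
The hypothesis $s\ge3$ cannot be dropped, because the GK curve with $s=2$ is covered by $\cH_8$; see \cite{GK}.

\begin{cor}
For $q\ge5$, the DGZ curve is not covered by any nonsingular plane curve.
\end{cor}
\begin{proof}
By Result \ref{resDGZ} we may take $a=q-1$ and $e=q^3$. Condition \eqref{eqfirst} becomes
$$(q^3-2q-2)(q-3)\ge q^2(q-2)^2,$$
that is, $q^3-6q^2+4q+6\ge0$. This holds for $q\ge5$.
\end{proof}

\section{A differential equation for curves covered by a Fermat curve}\label{secode}
In this section $p$ is odd. Let $\cT=\mathrm{Sym}^3\Omega_{\PP^2}\otimes\omega_{\PP^2}^{-1}$, and let $h$ be a morphism from a curve $\cX$ to $\PP^2$. In affine coordinates $x,y$, a rational section of $h^*\cT$ has the form
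$$\alpha=\frac{A_0\,dx^3+A_1\,dx^2dy+A_2\,dx\,dy^2+A_3\,dy^3}{dx\wedge dy},\qquad A_j\in\K(\cX).$$
Here $dx,dy$ are covectors of the plane, not differentials of $\cX$. We say that $h$ \emph{satisfies the equation} $\alpha$ if
\begin{equation}\label{eqode}
\dot x\ddot y-\dot y\ddot x=A_0\dot x^3+A_1\dot x^2\dot y+A_2\dot x\dot y^2+A_3\dot y^3
\end{equation}
holds in $\K(\cX)$.

This condition does not depend on the separating variable, nor on the affine chart. Indeed, the left hand side is the Wronskian of the vector $(1,x,y)$. Multiplying this vector by a function $\lambda$ and by a constant matrix $U$ multiplies both the Wronskian and $dx\wedge dy$ by $\lambda^3\det U$.

The poles of $\alpha$ are \emph{bounded} by a divisor $D$ if $\alpha\in H^0(\cX,h^*\cT(D))$. This means that $\ord_PA_j\ge-D_P$ for every $P$ and $j$, the $A_j$ being computed in a chart that contains $h(P)$.

\begin{lem}\label{lemfermat}
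Let $\cX$ be a Fermat curve or a nonsingular non-classical plane curve, of degree $n\geq4$. Then the inclusion $\cX\subset\PP^2$ satisfies an equation $\alpha_\cX$ whose poles are bounded by an effective divisor $D_0$ of degree at most $3n$.
\end{lem}
\begin{proof}
In the non-classical case take $\alpha_\cX=0$ and $D_0=0$. Differentiating $u^n+v^n+1=0$ twice gives $v''=(n-1)v'(1/u-v'/v)$. So the Fermat curve satisfies
$$\alpha_\cX=(n-1)\frac{du\,dv\,(du/u-dv/v)}{du\wedge dv}
=(n-1)\frac{\theta_1\theta_2(\theta_1-\theta_2)}{\theta_1\wedge\theta_2},$$
where $\theta_1=du/u$ and $\theta_2=dv/v$. The last expression is invariant under permutations of $X_0,X_1,X_2$. The first one then shows that the poles are bounded by the divisor cut out by $X_0X_1X_2$.
\end{proof}

\begin{prop}\label{propode}
Let $\cX$ be as in Lemma \ref{lemfermat}, and let $\cC$ be a nonsingular plane curve of degree $m\ge12$. Let $f:\cX\to\cC$ be separable of degree $d$, and put $N=md$. Then $f$ satisfies an equation whose poles are bounded by an effective divisor $D$ with
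$$\deg D<\tfrac{13}2N.$$
\end{prop}
\begin{proof}
By \eqref{eqhur}, $N\le n(n-3)/(m-3)\le n(n-3)/9$. As $1/9<6/49$, Lemma \ref{lemext} applies with $t=7$. It extends $f$ to a rational map $\psi=(\Phi_0:\Phi_1:\Phi_2)$ of degree $k<n/7$. From $k(n-k)\le N$ we get
\begin{equation}\label{eqbk}
b\le k^2<\frac N6,\qquad mk<\frac{7mN}{6n}<\frac{7m}{6(m-3)}\,n<2n.
\end{equation}

We first show that $\psi$ is \'etale at a general point of $\cX$. Let $G=0$ be the equation of $\cC$. As in the proof of Theorem \ref{thfirst}, $G(\Phi)\ne0$. Its degree is less than $2n$, so it vanishes to order exactly one along $\cX$. Hence, at a general point of $\cX$, the image of $d\psi$ is not contained in the tangent line to $\cC$. It contains that line because $f$ is separable. So $d\psi$ has rank two.

Take affine coordinates $u,v$ in the source and $x=\Phi_1/\Phi_0$, $y=\Phi_2/\Phi_0$ in the target, where the $\Phi_j$ are now written as polynomials in $u,v$. Then
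$$dx\wedge dy=\frac{\Delta}{\Phi_0^3}\,du\wedge dv,\qquad\Delta=\det(\Phi,\Phi_u,\Phi_v).$$
The local determinants $\Delta$ define a section of $\cO(3k)\otimes\omega_{\PP^2}=\cO(3k-3)$. By the previous paragraph it does not vanish identically on $\cX$.

For a function $w$ of $u,v$, put $H_w=w_{uu}du^2+2w_{uv}du\,dv+w_{vv}dv^2$. Along any parametrised arc at which $\psi$ is \'etale, the chain rule gives
\begin{equation}\label{eqchain}
\frac{\dot x\ddot y-\dot y\ddot x}{dx\wedge dy}-\frac{\dot u\ddot v-\dot v\ddot u}{du\wedge dv}=\Pi(\dot u,\dot v),\qquad\text{where }\ \Pi=\frac{dx\,H_y-dy\,H_x}{dx\wedge dy}.
\end{equation}
The left hand side does not depend on the two charts, and the velocity of the arc is arbitrary. So $\Pi$ is a well defined rational section of $\psi^*\cT$, which $d\psi$ identifies generically with $\cT$. By \eqref{eqchain}, $f$ satisfies the equation $\alpha=\alpha_\cX+\Pi|_\cX$.

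It remains to bound the poles of $\alpha$. Fix $P\in\cX$, and choose the two charts so that they contain $P$ and $f(P)$. From now on all coefficients are restricted to $\cX$, and $\cO_P$ is the local ring of $\cX$ at $P$. Then $x,y\in\cO_P$ and $\ord_P\Phi_0=B_P$. The covectors
$$\xi=\Phi_0\,dx=d\Phi_1-x\,d\Phi_0,\qquad\eta=\Phi_0\,dy=d\Phi_2-y\,d\Phi_0$$
lie in $\cO_Pdu+\cO_Pdv$, and $\xi\wedge\eta=(\Delta/\Phi_0)\,du\wedge dv$. By Cramer's rule,
\begin{equation}\label{eqcramer}
du,\,dv\in\frac{\Phi_0^2}{\Delta}\,(\cO_Pdx+\cO_Pdy).
\end{equation}
Moreover, $\xi$ and $\eta$ take values in $\Phi_0\cO_P$ on a local generator of the tangent bundle of $\cX$. As $\cX$ is nonsingular, this generator is part of a basis of the tangent bundle of the plane. Hence $\Delta/\Phi_0\in\Phi_0\cO_P$, that is,
\begin{equation}\label{eqdelta}
\ord_P\Delta\ge2B_P.
\end{equation}

From $\Phi_1=x\Phi_0$ we have $\Phi_0H_x=H_{\Phi_1}-xH_{\Phi_0}-2\,dx\,d\Phi_0$, and similarly for $y$. The terms in $d\Phi_0$ cancel in $\Pi$, and we obtain
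$$dx\,H_y-dy\,H_x=\frac{dx\,(H_{\Phi_2}-yH_{\Phi_0})-dy\,(H_{\Phi_1}-xH_{\Phi_0})}{\Phi_0}.$$
The two brackets are quadratic forms in $du,dv$ over $\cO_P$. By \eqref{eqcramer}, the coefficients of $\Pi$ in the coordinates $x,y$ lie in $(\Phi_0^3/\Delta^2)\cO_P$.

Similarly, rewriting $\alpha_\cX$ in the coordinates $x,y$ multiplies its coefficients by elements of
$$\frac{\Delta}{\Phi_0^3}\Bigl(\frac{\Phi_0^2}{\Delta}\Bigr)^3\cO_P=\frac{\Phi_0^3}{\Delta^2}\,\cO_P.$$
Thus the poles of $\alpha$ are bounded by $D=D_0+2\dv\Delta-3B$. This divisor is effective by \eqref{eqdelta}. Since $kn=N+b$, \eqref{eqbk} gives
$$\deg D\le3n+(6k-6)n-3b=6N+3b-3n<\tfrac{13}2N.\qedhere$$
\end{proof}

\section{The curves $z^m=F(x_0,x_1)$}\label{seccyclic}
Let $F(x_0,x_1)$ be a binary form with second partial derivatives $F_{00},F_{01},F_{11}$. A \emph{syzygy of degree $\mu$} is a nonzero triple of forms $Q_0,Q_1,Q_2$ of degree $\mu$ such that
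$$Q_0F_{00}+Q_1F_{01}+Q_2F_{11}=0.$$
The least degree of a syzygy is unchanged by linear substitutions in $x_0,x_1$.

\begin{theorem}\label{thsecond}
Let $F$ be a binary form of degree $m\ge12$ without multiple roots, where $p\nmid m(m-1)$. If $F$ has no syzygy of degree at most $4$, then the curve $\cC:z^m=F(x_0,x_1)$ is covered by no Fermat curve and by no nonsingular non-classical plane curve.
\end{theorem}
\begin{proof}
Suppose that $f:\cX\to\cC$ is a separable cover of degree $d$ by such a curve. Take $N=md$, $\alpha$ and $D$ as in Proposition \ref{propode}.

After a linear substitution, $S(x)=F(1,x)$ has degree $m$. With $x=x_1/x_0$ and $y=z/x_0$, the curve is $y^m=S(x)$. On $\cX$, let $Z$ be the zero divisor of $y$, and let $I$ be the pole divisor of $x$, which is also that of $y$. These divisors have degree $N$ and disjoint supports.

Let $A_j$ be the coefficients of $\alpha$ in the chart $(x,y)$, and $A_j^*$ those in the chart $(1/x,y/x)$. They are related by the identity
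\begin{equation}\label{eqcharts}
x^3\sum_{j=0}^3A_jT^j=\sum_{j=0}^3A_j^*(y-xT)^j
\end{equation}
in an indeterminate $T$. We have $\ord_PA_j\ge-D_P$ for $P$ outside $I$, and $\ord_PA_j^*\ge-D_P$ for $P$ in $I$.

The function $x$ is a separating variable of $\cX$, and
$$y'=\frac{S'}{my^{m-1}},\qquad y''=\frac{S''}{my^{m-1}}-\frac{m-1}{y}\,y'^2.$$
Therefore \eqref{eqode} becomes
\begin{equation}\label{eqmain}
\frac{S''}{my^{m-1}}=A_0+A_1y'+\Bigl(A_2+\frac{m-1}y\Bigr)y'^2+A_3y'^3.
\end{equation}

\medskip\noindent\emph{Step 1: the last two terms of \eqref{eqmain} vanish.}
Let $P$ lie in $Z$. Then $\ord_Py'=-(m-1)Z_P$. Every term of \eqref{eqmain} other than the last has order at least $-D_P-(2m-1)Z_P$, so $\ord_PA_3\ge(m-2)Z_P-D_P$. By \eqref{eqcharts}, $A_3=-A_3^*$. Hence, if $A_3\neq0$, then $\dv A_3\ge(m-2)Z-D$. This divisor has positive degree, and so $A_3=0$.

Now \eqref{eqcharts} gives $A_2=A_2^*/x$. Put $E=A_2+(m-1)/y$. Outside $Z$, the poles of $E$ are bounded by $D$. For $P$ in $Z$, \eqref{eqmain} gives
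$$\ord_P(Ey'^2)\ge-D_P-(m-1)Z_P,$$
that is, $\ord_PE\ge(m-1)Z_P-D_P$. As before, $E=0$. Thus $A_2=-(m-1)/y$. Since $p\nmid m-1$, it follows that
\begin{equation}\label{eqDZ}
D\ge Z.
\end{equation}
Equation \eqref{eqmain} is reduced to
\begin{equation}\label{eqlin}
S''=A_1S'+\frac{mA_0}{y}\,S.
\end{equation}

\medskip\noindent\emph{Step 2: a syzygy over $\K(\cX)$.}
Evaluate the $F_{jl}$ at $(1,x)$. Euler's relations give
$$S''=F_{11},\qquad(m-1)S'=F_{01}+xF_{11},\qquad m(m-1)S=F_{00}+2xF_{01}+x^2F_{11}.$$
So \eqref{eqlin} says that $Q_0F_{00}+Q_1F_{01}+Q_2F_{11}=0$, where
$$Q_0=\frac{A_0}y,\qquad Q_1=A_1+\frac{2xA_0}y,\qquad Q_2=xA_1+\frac{x^2A_0}y-(m-1).$$
These functions satisfy
\begin{equation}\label{eqnorm}
x^2Q_0-xQ_1+Q_2=1-m.
\end{equation}

Outside $I$, their poles are bounded by $D+Z$. To examine them on $I$, use \eqref{eqcharts} with $A_3^*=0$ and $A_2^*=-(m-1)x/y$. This gives
$$A_1=\frac{2(m-1)}x-\frac{A_1^*}{x^2},\qquad A_0=\frac{A_0^*+yA_1^*-(m-1)xy}{x^3},$$
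whence
$$Q_0=\frac{A_0^*}{x^3y}+\frac{A_1^*}{x^3}-\frac{m-1}{x^2},\qquad Q_1=\frac{2A_0^*}{x^2y}+\frac{A_1^*}{x^2},\qquad Q_2=\frac{A_0^*}{xy}.$$
Consequently, $Q_0,Q_1,Q_2$ belong to the Riemann-Roch space $L(D+Z-2I)$.

On $\PP^1$, the kernel of the map $\cO^3\to\cO(m-2)$ defined by $F_{00},F_{01},F_{11}$ is a subbundle $\cO(-\mu_1)\oplus\cO(-\mu_2)$. By hypothesis $\mu_1,\mu_2\ge5$. Let $\sigma_1,\sigma_2$ be the corresponding syzygies, written as triples of polynomials in $x$. Then
$$(Q_0,Q_1,Q_2)=\lambda_1\sigma_1+\lambda_2\sigma_2,\qquad\lambda_j\in L\bigl(D+Z-(\mu_j+2)I\bigr).$$
The last divisor has degree less than $(\frac{11}2-\mu_j)N$. So $\lambda_j=0$ unless $\mu_j=5$. In all cases $\lambda_1,\lambda_2\in L(M)$, where
\begin{equation}\label{eqM}
M=D+Z-7I,\qquad\deg M<N/2.
\end{equation}
By \eqref{eqDZ}, $M_P\ge2Z_P$ for every $P$ in $Z$.

\medskip\noindent\emph{Step 3: $\lambda_1$ and $\lambda_2$ are linearly dependent over $\K$.}
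Let $c_j(x)$ be the scalar product of $\sigma_j$ with $(x^2,-x,1)$. It is a polynomial of degree at most $\mu_j+2$, and \eqref{eqnorm} reads
\begin{equation}\label{eqlc}
\lambda_1c_1+\lambda_2c_2=1-m.
\end{equation}
The polynomials $c_1,c_2$ do not both vanish at a root $\rho$ of $S$. Indeed, $\sigma_1(\rho)$ and $\sigma_2(\rho)$ are independent. If both were orthogonal to $(\rho^2,-\rho,1)$, then $(F_{00},F_{01},F_{11})$ would be a multiple of this vector at $x=\rho$. That would give $S'(\rho)=0$.

Pull all divisors back to the Galois closure of $\K(\cX)|\K(x)$, and let $\tau$ be in the Galois group. The divisor $Z$ is fixed by $\tau$, since $mZ$ is the zero divisor of $S(x)$. The function
$$\Lambda=\lambda_1\tau(\lambda_2)-\lambda_2\tau(\lambda_1)$$
lies in $L(M+\tau M)$. By \eqref{eqlc} and its conjugate,
$$c_1\Lambda=(1-m)(\tau(\lambda_2)-\lambda_2),\qquad c_2\Lambda=(1-m)(\lambda_1-\tau(\lambda_1)).$$
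At a point $P$ in $Z$, one of $c_1,c_2$ is a unit. Therefore
$$\ord_P\Lambda\ge-\max\{M_P,(\tau M)_P\}\ge-M_P-(\tau M)_P+2Z_P.$$
Thus $\Lambda\in L(M+\tau M-2Z)$. This divisor has negative degree by \eqref{eqM}, so $\Lambda=0$.

It follows that either $\lambda_2=0$ or $\lambda_1/\lambda_2\in\K(x)$. In the second case, $\lambda_1/\lambda_2$ has degree at most $\deg M<N$ on $\cX$, while $x$ has degree $N$. Hence the ratio is constant.

\medskip\noindent\emph{Step 4: conclusion.}
By Steps 2 and 3, \eqref{eqlc} takes the form $\lambda\,c(x)=1-m$, where $\lambda\in L(M)$ and $c$ is a polynomial of degree at most $7$. At least $m-7$ roots of $S$ are not roots of $c$. At each point $P$ over such a root, the effective divisor $\dv\lambda+M$ has coefficient $M_P\ge2Z_P$. The part of $Z$ over one root has degree $N/m$. Hence
$$\deg M\ge\frac{2(m-7)}m\,N\ge\frac56N,$$
contradicting \eqref{eqM}.
\end{proof}

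\section{The icosahedral curve and its rational points}\label{secico}
From now on $p>5$, and
$$F=x_0x_1(x_1^{10}+11x_0^5x_1^5-x_0^{10}),\qquad S(x)=F(1,x)=x^{11}+11x^6-x.$$
The form $F$ has no multiple root, as $T^2+11T-1$ has discriminant $125$. For $c\ne0$, let $\cI_c$ be the nonsingular plane curve $cz^{12}=F(x_0,x_1)$, of genus $55$. All these curves are isomorphic over $\K$. The curve $\cI$ of the Introduction is $\cI_{11+2i}$, with $i\in\F_{p^2}$ and $i^2=-1$.

\begin{prop}\label{propnot}
If $p\ne11$, then $\cI$ is covered by no Fermat curve and by no nonsingular non-classical plane curve.
\end{prop}
\begin{proof}
At $(1,x)$ we have
$$F_{11}=110(x^9+3x^4),\qquad F_{01}=11(x^{10}+36x^5-1),\qquad F_{00}=110(3x^6-x).$$
A syzygy of degree at most $4$ gives a nontrivial relation
$$\Bigl(\sum a_lx^l\Bigr)(x^9+3x^4)+\Bigl(\sum b_lx^l\Bigr)(x^{10}+36x^5-1)+\Bigl(\sum c_lx^l\Bigr)(3x^6-x)=0,$$
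where $0\le l\le4$. The coefficients of $x^{j+10},x^{j+5},x^j$ give three linear equations in $a_{j+1},b_j,c_{j-1}$, with indices taken modulo $5$. For $j=0$, for $j=1,2,3$ and for $j=4$, their matrices are respectively
$$\begin{pmatrix}1&1&3\\3&36&-1\\0&-1&0\end{pmatrix},\qquad
\begin{pmatrix}1&1&0\\3&36&3\\0&-1&-1\end{pmatrix},\qquad
\begin{pmatrix}0&1&0\\1&36&3\\3&-1&-1\end{pmatrix}.$$
The determinants are $-10$, $-30$ and $10$. So there is no such syzygy, and Theorem \ref{thsecond} applies with $m=12$.
\end{proof}

The functions $u=x^5$ and $v=x^2y^6$ map $\cI_1:y^{12}=S(x)$ onto the elliptic curve
$$\cE:\quad v^2=u^3+11u^2-u,\qquad j(\cE)=2^{14}\,31^3/5^3.$$
We show that this single quotient decides whether $\cI$ is maximal.

\begin{lem}\label{lemcong}
If $\cE$ is supersingular at $p$, then $p\equiv-1\pmod{12}$ and $5$ is a square in $\F_p$.
\end{lem}
\begin{proof}
The Frobenius endomorphism $\pi$ of $\cE$ over $\F_p$ satisfies $\pi^2=-p$, and $|\cE(\F_p)|=p+1$. The $3$-division polynomial $3u^4+44u^3-6u^2-1$ has the root $1/3$. So $\pi$ has an eigenvalue $\pm1$ on $\cE[3]$, and $p\equiv-1\pmod3$.

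The $2$-isogenous curve $\cE':v^2=u(u^2-22u+125)$ also has $p+1$ points, and the quadratic factor has discriminant $-16$. If $p\equiv1\pmod4$, then all of $\cE'[2]$ is rational and $4\mid p+1$, which is absurd. So $p\equiv-1\pmod4$, and $(0,0)$ is the only rational point of order two on $\cE'$.

Since $4\mid p+1$, the point $(0,0)$ is twice a rational point $(u,v)$. By the duplication formula, $u^2=125$. Hence $5$ is a square.
\end{proof}

\begin{lem}\label{lemcartier}
If $\cE$ is supersingular at $p$, then the Cartier operator vanishes on the regular differentials of $\cI_1$.
\end{lem}
\begin{proof}
Let $V_a$ be the space of binary forms of degree $a$. The space of regular differentials is the direct sum of
$$\Omega_j=V_{j-2}\cdot\frac{x_0\,dx_1-x_1\,dx_0}{z^j},\qquad2\le j\le11.$$
These are eigenspaces for the group $\mu_{12}$ of automorphisms $z\mapsto\zeta z$ with $\zeta^{12}=1$. The group $\Gamma$ of Result \ref{resklein} acts on $x_0,x_1$ and fixes $z$, and $\Omega_j\cong V_{j-2}$ as a $\Gamma$-module.

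The Cartier operator is $p^{-1}$-linear and commutes with automorphisms. As $p\equiv-1\pmod{12}$, it maps $\Omega_j$ to $\Omega_{12-j}$, where $\Omega_1=0$. By Lemma \ref{lemcong}, the traces of $\Gamma$ on $V_1$ lie in $\F_p$. So the irreducible module $V_1$, and with it each $V_a$, is isomorphic to its Frobenius twist.

For $0\le a\le8$, the Clebsch-Gordan formula gives
$$\mathrm{Hom}_\Gamma(V_a,V_{8-a})\cong\bigoplus_{l=0}^{\min\{a,8-a\}}V_{8-2l}^{\,\Gamma}.$$
By Result \ref{resklein}, this space is zero for $a\ne4$ and has dimension one for $a=4$. Hence the Cartier operator vanishes on $\Omega_j$ for $j\ne6$, and $\Omega_6$ is irreducible.

The space $\Omega_6$ contains the pull-back $5x^2dx/y^6$ of $du/v$. The Cartier operator annihilates this differential because $\cE$ is supersingular. Its kernel in $\Omega_6$ is thus a nonzero $\Gamma$-submodule, and so it is all of $\Omega_6$.
\end{proof}

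\begin{prop}\label{propmax}
The curve $\cI$ is $\F_{p^2}$-maximal if and only if $\cE$ is supersingular at $p$.
\end{prop}
\begin{proof}
If $\cI$ is maximal, then its Jacobian is supersingular, and so is $\cE$.

Conversely, assume that $\cE$ is supersingular. Let $\pi$ be the Frobenius endomorphism of the Jacobian $J$ of $\cI_1$ over $\F_p$. By Lemma \ref{lemcartier} and Result \ref{resnyg}, the kernel of $\pi^2$ is the group scheme $J[p]$. So $\pi^2=-p\varepsilon$ for an automorphism $\varepsilon$ of $J$. The Rosati involution satisfies $\pi^\dagger\pi=p$, whence $\varepsilon^\dagger\varepsilon=1$. Thus $\varepsilon$ preserves the polarisation, and by Result \ref{restor}, $\varepsilon=\pm\tau_*$ with $\tau\in\mathrm{Aut}(\cI_1)$.

By Lemma \ref{lemcong}, both $\mu_{12}$ and $\Gamma$ are defined over $\F_{p^2}$, so they commute with $\tau$. Hence $\tau$ induces an automorphism of $\cI_1/\mu_{12}=\PP^1$ that centralises $A_5$. This automorphism is trivial, and so $\tau\in\mu_{12}$.

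Since $\varepsilon$ commutes with $\pi$, the automorphism $\tau$ is defined over $\F_p$. As $\gcd(12,p-1)=2$, it is $z\mapsto\pm z$. In particular, $\tau$ acts trivially on $\cE$, where $\pi^2=-p$. Therefore $\pi^2=-p\tau_*$.

If $\tau=1$, then $\cI_1$ is maximal. Otherwise its twist by $\tau$ is maximal, and this twist is $\cI_{\gamma^6}$ for a nonsquare $\gamma\in\F_{p^2}$. In both cases $\cI_c$ is maximal for some $c\in\F_{p^2}^*$.

To determine $c$, note that the number of $\F_{p^2}$-rational points of $\cI_c$ is
$$p^2+110p+1=(p-1)^2+112p\equiv4\pmod{16}.$$
The $12$ points over the roots of $F$ are rational. Over any other orbit of $A_5$ on $\PP^1$ there are $240$, $360$ or $720$ points. They are permuted transitively by $\langle\Gamma,\mu_{12}\rangle$, so either all or none of them are rational. The congruence forces the $360$ points to be rational.

The corresponding orbit of size $30$ contains the fixed point $i$ of $x\mapsto-1/x$. Hence $S(i)/c=-(11+2i)/c$ is a twelfth power in $\F_{p^2}$. So is $-1$, because $24\mid p^2-1$. Thus $\cI_c$ and $\cI$ are isomorphic over $\F_{p^2}$.
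\end{proof}

\begin{theorem}\label{thmain}
There are infinitely many primes $p$ for which the curve
$$(11+2i)\,y^{12}=x^{11}+11x^6-x$$
is $\F_{p^2}$-maximal but is covered by no Hermitian curve and no Fermat curve over the algebraic closure of $\F_p$. The primes $p>5$ with this property are exactly the primes $p\ne11$ at which $v^2=u^3+11u^2-u$ is supersingular.
\end{theorem}
\begin{proof}
For $p=11$ the curve is isomorphic over $\K$ to $y^{12}=x^{11}-x$, that is, to $\cH_{11}$. For the other primes, combine Propositions \ref{propnot} and \ref{propmax}. There are infinitely many such primes by Result \ref{reselk}.
\end{proof}

\begin{remark}
Modulo $131$ we have $j(\cE)\equiv50\equiv255^3$. This is the $j$-invariant of the order $\mathbb{Z}[\sqrt{-7}]$, and $131$ is inert in $\mathbb{Q}(\sqrt{-7})$. So $\cE$ is supersingular at $131$. Hence $\cI$ is a maximal curve of genus $55$ with $31572$ points over $\F_{131^2}$, and it is covered by no Hermitian curve.
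\end{remark}

\begin{remark}
For the primes in Theorem \ref{thmain}, $\cI$ is also maximal over $\F_{p^{2r}}$ for every odd $r$. These primes have density zero, since $\cE$ has no complex multiplication. We have not decided whether, for every large prime $p$, some $\F_{p^2}$-maximal curve fails to be covered by $\cH_p$.
\end{remark}

\end{document}
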